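\documentclass[12pt]{amsart}
\usepackage{enumitem,amssymb,geometry,mathtools,microtype}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Bir}{Bir}
\DeclareMathOperator{\SB}{SB}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\dv}{div}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\bt}{\mathbf{t}}

\newtheorem{thm}{Theorem}
\newtheorem*{que*}{Question}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
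\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheoremstyle{numbered}{}{}{}{}{}{.}{ }{}
\theoremstyle{numbered}
\newtheorem{para}[theorem]{}
\numberwithin{equation}{theorem}

\begin{document}

\title{Degree formulas and birational automorphisms of finite order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
	Let \(k\) be a field of characteristic zero containing all roots of unity, and \(A\) a central simple \(k\)-algebra whose degree \(n\) is a power of a prime \(p\).
	We show that the finite \(p\)-groups of birational automorphisms of the Severi--Brauer variety of \(A\) have bounded order if and only if \(A\) is a division algebra.
	Their exponent then divides \(n\), and this bound is sharp.
	We also determine the finite \(2\)-groups acting birationally on an anisotropic quadric of dimension \(2^a-1\).

	Both results are instances of a general statement: on a variety satisfying a nontrivial degree formula at \(p\), in the sense of Rost and Merkurjev, the order of a birational automorphism of \(p\)-power order divides the index of the variety.
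	The proof rests on a rigidity property of equivariant Chern numbers divided by the index.
\end{abstract}

\maketitle

\section*{Introduction}

Let \(k\) be a field of characteristic zero containing all roots of unity, and \(X\) a smooth, projective, geometrically connected \(k\)-variety.
When \(X\) is birational to a product \(Y\times \Pp^1\), its group of birational automorphisms \(\Bir(X)\) contains elements of every finite order.
The absence of rational points can change this completely.
Bandman and Zarhin \cite{BZ} showed that a finite group acting faithfully on a pointless conic has order at most \(4\).
Shramov and Vologodsky \cite{SV-linear} proved that the finite groups of \emph{regular} automorphisms of the Severi--Brauer variety \(\SB(A)\) of a central division algebra \(A\) have bounded order, and likewise for anisotropic quadrics.

The corresponding boundedness problem for \emph{birational} automorphisms has been solved for geometrically rational surfaces \cite{SV-surfaces}.
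For a nontrivial Severi--Brauer surface the optimal bound is \(27\) (see \cite{Shramov}, and \cite{Sonina} for other base fields).
These results depend on the classification of del Pezzo surfaces and of the links between them.
The work on Severi--Brauer varieties of higher dimension that we know of, such as \cite{SV-linear,Serova-Vikulova}, concerns regular automorphisms.

For Severi--Brauer varieties, the problem is of interest only when the degree of \(A\) is a power of a prime \(p\), since \(\Bir(\SB(A))\) contains \(k^\times\) otherwise (see (\ref{rem:composite})).
We solve its \(p\)-primary part in every dimension, with no assumption on the exponent or the structure of the algebra.

\begin{thm}[see (\ref{th:SB})]
	\label{intro:SB}
	Let \(A\) be a central simple \(k\)-algebra of degree \(n=p^a\), with \(a\ge 1\).
	The finite \(p\)-subgroups of \(\Bir(\SB(A))\) have bounded order if and only if \(A\) is a division algebra.
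	In this case their exponent divides \(n\), and the abelian ones have order dividing \(n^n\).
\end{thm}

The bound on the exponent is attained whenever \(A\) is cyclic.
For \(n=2\) and \(n=3\), the number \(n^n\) is the optimal bound recalled above.

In the case of quadrics we can list the groups which occur.

\begin{thm}[see (\ref{th:quadrics})]
	\label{intro:quadrics}
	Let \(Q\) be an anisotropic projective quadric of dimension \(2^a-1\), with \(a\ge1\).
	A finite \(2\)-group embeds in \(\Bir(Q)\) if and only if it is isomorphic to \((\Zz/2)^r\) for some \(r\le 2^a\).
\end{thm}

These varieties are the standard examples to which Rost's degree formula applies, and this is all that we use about them.
Recall that the index \(\ind X\), the gcd of the degrees of the closed points of \(X\), divides every Chern number of \(X\).
Among the Chern numbers we single out the \emph{Steenrod numbers}, those attached to the partitions whose parts have the form \(p^i-1\) (see (\ref{def:S})).
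We call \(X\) \emph{\(p\)-tight} if one of them has the same \(p\)-adic valuation as \(\ind X\).
This is exactly the condition under which one of the degree formulas of Rost and Merkurjev \cite{Merkurjev-degree} determines, modulo \(p\), the degrees of maps to \(X\).

\begin{thm}[see (\ref{th:main}) and (\ref{cor:order})]
	\label{intro:main}
	Assume that \(X\) is \(p\)-tight.
	Then the finite \(p\)-subgroups of \(\Bir(X)\) have exponent dividing \(\ind X\).
	Their order is bounded by an explicit function of \(\dim X\) and \(\ind X\).
\end{thm}

The variety \(X\) need not be rationally connected, and the minimal model program plays no role.
The theorem also covers norm varieties, many hypersurfaces, and many products of Severi--Brauer varieties.
By twisting, it gives a statement about centralizers in the complex Cremona groups (see (\ref{cor:Cremona})).\\

Chern numbers have already been used to restrict \(p\)-groups of birational automorphisms.
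Xu \cite{Xu} and Koll\'ar--Zhuang \cite{KZ}, building on \cite{Haution-fpt}, bounded the rank of the abelian ones.
Haution \cite{Haution-ed} bounded the dimension of a faithful representation, and deduced bounds on the exponent when the base field has few roots of unity.
None of these results limits the order of a cyclic group over our field \(k\), and indeed they all apply to \(\Pp^n\).
The new part of Theorem~\ref{intro:main} is thus the bound on the exponent.
Once it is known, the bounds on the order follow from \cite{KZ} and \cite{Haution-ed}.

To obtain it, we let \(p^c\) be the largest power of \(p\) dividing \(\ind X\), and suppose that \(\mu_{p^{c+1}}\) acts.
The Chow ring of the classifying space of this group is \(\Zz[\xi]/(p^{c+1}\xi)\).
Equivariant Chern numbers lie in this ring and remain divisible by \(p^c\), so that there is just enough room to divide them by \(p^c\) and obtain polynomials in \(\Fp[\xi]\).
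We prove that the polynomials arising from the Steenrod numbers are constant, and that they vanish when the action is faithful.
This is reminiscent of the vanishing of the \(\widehat{A}\)-genus of spin manifolds with a circle action \cite{AH}.\\

We do not bound the orders of the elements of order prime to \(p\), so the following part of the boundedness problem is not settled here.

\begin{que*}
	Let \(A\) be an arbitrary central division \(k\)-algebra of degree \(p^a\).
	Do the finite subgroups of \(\Bir(\SB(A))\) of order prime to \(p\) have bounded order?
\end{que*}

We show in (\ref{rem:prime_to_p}) that no bound depending only on the dimension and the index holds for such subgroups on \(p\)-tight varieties, even rationally connected ones.

\subsection*{Outline of the paper}
In \S\ref{sect:Steenrod} we define Steenrod numbers, recall the degree formula, and give examples of \(p\)-tight varieties.

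In \S\ref{sect:degree} we divide equivariant Chern numbers by the index.

In \S\ref{sect:rigidity} we prove the rigidity theorem.

In \S\ref{sect:birat} we deduce Theorem~\ref{intro:main}.

In \S\ref{sect:applications} we prove Theorems~\ref{intro:SB} and~\ref{intro:quadrics}.

In \S\ref{sect:sharp} we examine the sharpness of the bounds and the role of the hypotheses.

\section{Steenrod numbers and the index}
\label{sect:Steenrod}

The material in this section is known; our reference is \cite{Merkurjev-degree}.

\subsection*{Conventions}
From now on \(p\) is a prime number and \(k\) is any field of characteristic zero, with algebraic closure \(\overline{k}\).
Assumptions on roots of unity will be stated where they are needed.
Smooth varieties are taken to be equidimensional, but may be disconnected.
We write \(v_p\) for the \(p\)-adic valuation, and \(\Pp(V)\) for the bundle of lines in a vector bundle \(V\).

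\begin{para}
	\label{p:epsilon}
	Let \(\bt=(t_1,t_2,\dotsc)\) be indeterminates.
	For a commutative ring \(R\), we denote by \(R[[\bt]]\) the ring of all formal sums of monomials in \(\bt\) with coefficients in \(R\).
	Additive maps defined on \(R\) are extended to \(R[[\bt]]\) coefficientwise.
	Set
	\[
		\varepsilon(x)=x+t_1x^p+t_2x^{p^2}+\dotsb \in \Zz[x][[\bt]].
	\]
	The series \(\varepsilon(x)/x\) is invertible in \(\Zz[x][[\bt]]\).
	For all integers \(m_1,\dotsc,m_r\) we have
	\begin{equation}
		\label{eq:additive}
		\varepsilon(m_1x_1+\dotsb+m_rx_r)\equiv m_1\varepsilon(x_1)+\dotsb+m_r\varepsilon(x_r) \pmod p.
	\end{equation}
	For a vector bundle \(E\) with Chern roots \(x_1,\dotsc,x_r\), we set
	\[
		w(E)=\prod_{i=1}^r \frac{x_i}{\varepsilon(x_i)}.
	\]
	The coefficient of \(t_1^{r_1}t_2^{r_2}\dotsm\) in \(w(E)\) is an integral polynomial in the Chern classes of \(E\), homogeneous of degree \(\sum_i r_i(p^i-1)\).
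	The class \(w\) is multiplicative in exact sequences, and takes the value \(1\) on the trivial line bundle.
\end{para}

\begin{definition}
	\label{def:S}
	Let \(X\) be a smooth projective \(k\)-variety, with tangent bundle \(T_X\).
	The \emph{Steenrod numbers} of \(X\) are the coefficients of the polynomial
	\[
		S(X)=\deg w(T_X)\in \Zz[\bt].
	\]
	They are degrees of zero-cycles, hence multiples of \(\ind X\).
	We say that \(X\) is \emph{\(p\)-tight} if \(\dim X>0\) and some Steenrod number of \(X\) has valuation \(v_p(\ind X)\).
\end{definition}

\begin{para}
	\label{p:degree_formula}
	The degree formula \cite[Theorem~6.4]{Merkurjev-degree} reads as follows.
	If \(f\colon Y\to X\) is a morphism between smooth, projective, connected \(k\)-varieties of the same positive dimension, then
	\[
		S(Y)\equiv \deg(f)\cdot S(X) \pmod{p\cdot \ind X}.
	\]
	When \(f\) is birational, we also have \(\ind Y=\ind X\) by the Lang--Nishimura lemma.
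	In that case \(Y\) is \(p\)-tight if and only if \(X\) is.
\end{para}

\begin{para}
	\label{p:Rost}
	Assume that \(X\) has dimension \(d=p^a-1\), with \(a\ge1\).
	The coefficient of \(t_a\) in \(S(X)\) is \(-s_d(X)\), where \(s_d(X)\) is the degree of the sum of the \(d\)-th powers of the Chern roots of \(T_X\).
	Thus \(X\) is \(p\)-tight as soon as \(v_p(s_d(X))=v_p(\ind X)\).
	This holds when \(p\) divides \(\ind X\) and \(p^2\) does not divide \(s_d(X)\), which is the situation of Rost's norm varieties of nonzero symbols.
\end{para}

\begin{example}
	\label{ex:SB}
	Let \(A\) be a central division \(k\)-algebra of degree \(n=p^a\), with \(a\ge 1\), and \(X=\SB(A)\).
	Then \(\ind X=n\).
	Chern numbers may be computed over \(\overline{k}\), so that \(s_{n-1}(X)=s_{n-1}(\Pp^{n-1})=n\).
	Therefore \(X\) is \(p\)-tight.
\end{example}

\begin{example}
	\label{ex:hypersurface}
	Let \(X\subset \Pp^{d+1}\) be a smooth hypersurface of degree \(m\), where \(d=p^a-1\) with \(a\ge1\), and \(p\) divides \(m\).
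	Then \(s_d(X)=m(d+2-m^d)\) has valuation \(v_p(m)\).
	So \(X\) is \(p\)-tight if \(v_p(\ind X)=v_p(m)\).
	An anisotropic quadric has index \(2\) by Springer's theorem, hence is \(2\)-tight when its dimension is \(2^a-1\).
\end{example}

\begin{example}
	\label{ex:product}
	We have \(S(X\times Y)=S(X)S(Y)\).
	By Gauss's lemma, a product of \(p\)-tight varieties is \(p\)-tight whenever its index is the product of their indices.
	This applies to \(\SB(A_1)\times \dotsb\times \SB(A_r)\), when the algebras \(A_i\) have degree \(>1\) and their tensor product is a central division algebra of \(p\)-power degree.
	Indeed the residue field of any point of this variety splits the tensor product.
\end{example}

\section{Dividing the equivariant degree}
\label{sect:degree}

\begin{para}
	\label{p:setup}
	Let \(N\ge 1\) be an integer such that \(k\) contains a primitive \(N\)-th root of unity.
	Then \(G=\mu_N\) is a constant cyclic group.
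	We use the equivariant Chow groups \(\CH_G\) of Edidin and Graham \cite{EG}.
	Let \(\chi\) be the tautological character of \(G\), and \(\xi=c_1(\chi)\).
	Then (see \cite{Totaro})
	\[
		\CH_G(\Spec k)=\Zz[\xi]/(N\xi).
	\]
	For a smooth projective \(k\)-variety \(Z\) with a \(G\)-action, we write
	\[
		\int_Z\colon \CH_G(Z)\to \CH_G(\Spec k)
	\]
	for the pushforward.
	It is \(\Zz[\xi]\)-linear, and setting \(\xi=0\) gives the degree of the underlying nonequivariant class.
	We let \(R(Z)\subset \CH_G(Z)\) be the subring generated by the Chern classes of the \(G\)-equivariant vector bundles on \(Z\).
	It contains \(\xi\).
\end{para}

The next lemma comes from the fact that, for a diagonalizable group, Chern classes can be represented by invariant cycles.
We follow \cite[\S4]{Haution-fpt} and \cite[\S3]{KZ}, keeping track of the powers of \(\xi\).

\begin{lemma}
	\label{lemm:divisible}
	In the situation of (\ref{p:setup}), we have \(\int_Z\alpha\in (\ind Z)\cdot \CH_G(\Spec k)\) for all \(\alpha\in R(Z)\).
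\end{lemma}
\begin{proof}
	Let \(\pi\colon P\to Z\) be the fiber product of the complete flag bundles of the equivariant vector bundles occurring in an expression of \(\alpha\).
	Then \(\pi^*\alpha\) is a polynomial in first Chern classes of equivariant line bundles.
	Since \(\pi\) is a tower of projective bundles, some monomial \(\beta\) in such classes satisfies \(\pi_*\beta=1\), and so \(\int_Z\alpha=\int_P\beta\cdot\pi^*\alpha\).
	As \(\ind Z\) divides \(\ind P\), we may assume that \(\alpha\) is a product of first Chern classes of equivariant line bundles.

	Let \(M\subset\CH_G(Z)\) be the \(\Zz[\xi]\)-submodule generated by the classes \([V]\), where \(V\subset Z\) is a reduced \(G\)-invariant closed subscheme whose irreducible components are permuted transitively by \(G\).
	Then \(1\in M\).
	Take such a subscheme \(V\), and an equivariant line bundle \(L\) on \(Z\).
	The rational sections of \(L|_V\) form a nonzero representation of \(G\) over \(k\), which therefore contains an eigenvector \(\sigma\).
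	By transitivity, the section \(\sigma\) is nonzero at each generic point of \(V\).
	It is an invariant rational section of \(L|_V\otimes\chi^{u}\) for some \(u\in\Zz\), hence
	\[
		c_1(L)\cdot[V]=[\dv\sigma]-u\xi\cdot[V].
	\]
	The cycle \(\dv\sigma\) is \(G\)-invariant, so that the right-hand side lies in \(M\).
	Thus \(M\) is stable under multiplication by \(c_1(L)\), and \(\alpha\in M\).

	Finally \(\int_Z[V]\) vanishes when \(\dim V>0\), because \(\CH_G(\Spec k)\) is zero in negative codimensions.
	When \(\dim V=0\) it is the degree of \(V\), a multiple of \(\ind Z\).
\end{proof}

\begin{para}
	\label{p:admissible}
	Until the end of \S\ref{sect:rigidity}, we fix an integer \(c\ge0\), assume that \(k\) contains a primitive root of unity of order \(N=p^{c+1}\), and set \(G=\mu_N\).
	A smooth projective \(k\)-variety with a \(G\)-action will be called \emph{admissible} if all its closed points have degree divisible by \(p^c\).
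	A smooth projective variety with a \(G\)-action which maps to an admissible variety is itself admissible.
\end{para}

\begin{definition}
	\label{def:bracket}
	Let \(Z\) be admissible.
	Reducing \(\CH_G(\Spec k)\) modulo \(N\) gives the polynomial ring \((\Zz/p^{c+1})[\xi]\), in which the multiples of \(p^c\) form a copy of \(\Fp[\xi]\).
	By (\ref{lemm:divisible}), each \(\alpha\in R(Z)\) thus determines a unique element \(\langle\alpha\rangle_Z\in\Fp[\xi]\) such that
	\[
		\int_Z\alpha\equiv p^c\langle\alpha\rangle_Z \pmod{p^{c+1}}.
	\]
	The map \(\langle-\rangle_Z\) is \(\Zz[\xi]\)-linear, and vanishes on \(pR(Z)\).
	Viewing \(T_Z\) as an equivariant bundle, we set
	\[
		\Phi(Z)=\langle w(T_Z)\rangle_Z\in\Fp[\xi][[\bt]].
	\]
\end{definition}

\begin{para}
	\label{p:Phi_zero}
	The series \(\Phi\) is additive for disjoint unions of admissible varieties.
	Its value at \(\xi=0\) is the reduction modulo \(p\) of \(S(Z)/p^c\).
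\end{para}

\begin{lemma}
	\label{lemm:not_faithful}
	Let \(Z\) be admissible.
	If the subgroup \(\mu_p\subset G\) acts trivially on \(Z\), then \(\Phi(Z)\in\Fp[[\bt]]\).
\end{lemma}
\begin{proof}
	The actions on \(Z\) and on \(T_Z\) factor through \(G'=G/\mu_p\simeq\mu_{p^c}\).
	So \(\int_Zw(T_Z)\) is the image, under the graded morphism \(\CH_{G'}(\Spec k)\to\CH_G(\Spec k)\), of the same expression computed for \(G'\).
	By (\ref{lemm:divisible}) applied to \(G'\), the coefficients of the latter lie in \(p^c\CH_{G'}(\Spec k)\).
	This group is concentrated in codimension zero.
\end{proof}

\section{Rigidity}
\label{sect:rigidity}

We keep the notation of (\ref{p:admissible}).
Our aim is to remove the assumption on \(\mu_p\) from (\ref{lemm:not_faithful}).
The main tool is the following relation.

\begin{proposition}
	\label{prop:divisor}
	Let \(Z\) be admissible, and \(D_1,\dotsc,D_r\) smooth \(G\)-invariant divisors in \(Z\).
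	Let \(m_1,\dotsc,m_r,u\in \Zz\) be such that the equivariant line bundles \(\Oc_Z(\sum_im_iD_i)\) and \(\Oc_Z\otimes\chi^u\) are isomorphic.
	Then
	\[
		\sum_{i=1}^r m_i\Phi(D_i)=u\cdot\varepsilon(\xi)\cdot\Phi(Z).
	\]
\end{proposition}
\begin{proof}
	Let \(\delta_i=c_1(\Oc_Z(D_i))\in R(Z)\), so that \(\sum_im_i\delta_i=u\xi\).
	By the normal bundle sequence, the class \(w(T_{D_i})\) is the restriction of \(w(T_Z)\cdot\varepsilon(\delta_i)/\delta_i\).
	The projection formula then gives
	\[
		\Phi(D_i)=\langle w(T_Z)\cdot\varepsilon(\delta_i)\rangle_Z.
	\]
	By \eqref{eq:additive}, we have \(\sum_im_i\varepsilon(\delta_i)\equiv\varepsilon(u\xi)\equiv u\varepsilon(\xi)\) modulo \(pR(Z)[[\bt]]\).
	The statement follows, since \(\langle-\rangle_Z\) is \(\Zz[\xi]\)-linear and vanishes on \(pR(Z)\).
\end{proof}

\begin{lemma}
	\label{lemm:projective_bundle}
	Let \(C\) be admissible, and \(V\) an equivariant vector bundle of rank \(r\ge2\) on \(C\).
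	Then \(\Phi(\Pp(V))=0\).
\end{lemma}
\begin{proof}
	Let \(\pi\colon\Pp(V)\to C\) be the projection, and \(h=c_1(\Oc(1))\).
	Let \(x_1,\dotsc,x_r\) be indeterminates, standing for the Chern roots of \(V\).
	Recall that, for a polynomial \(F\) whose coefficients are symmetric polynomials in \(x_1,\dotsc,x_r\), the class \(\pi_*F(h)\) is the value on \(V\) of the symmetric polynomial
	\[
		\sum_{i=1}^r\frac{F(-x_i)}{\prod_{j\ne i}(x_j-x_i)}.
	\]
	By the Euler sequence,
	\[
		w(T_{\Pp(V)})=\pi^*w(T_C)\cdot\prod_{j=1}^r\frac{h+x_j}{\varepsilon(h+x_j)}.
	\]
	Therefore \(\pi_*w(T_{\Pp(V)})=w(T_C)\cdot\Theta(V)\), where
	\[
		\Theta=\sum_{i=1}^r\prod_{j\ne i}\frac{1}{\varepsilon(x_j-x_i)}
	\]
	is a series in \(\bt\) whose coefficients are symmetric polynomials over \(\Zz\).
	We may compute its reduction modulo \(p\) in \(\Fp(x_1,\dotsc,x_r)[[\bt]]\).
	Writing \(y_j=\varepsilon(x_j)\) and using \eqref{eq:additive}, we find
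	\[
		\Theta\equiv\sum_{i=1}^r\prod_{j\ne i}\frac1{y_j-y_i}=0,
	\]
	by Lagrange interpolation, as \(r\ge2\).
	So the coefficients of \(\Theta(V)\) lie in \(pR(C)\), and \(\Phi(\Pp(V))=\langle w(T_C)\cdot\Theta(V)\rangle_C=0\).
\end{proof}

\begin{lemma}
	\label{lemm:blowup}
	Let \(Z\) be admissible, and \(C\subset Z\) a smooth \(G\)-invariant closed subvariety of positive codimension.
	Let \(Z'\) be the blow-up of \(Z\) along \(C\).
	Then \(\Phi(Z')=\Phi(Z)\).
\end{lemma}
\begin{proof}
	Let \(G\) act trivially on \(\Pp^1\), and let \(W\) be the blow-up of \(Z\times\Pp^1\) along \(C\times0\), an admissible variety.
	The coordinate of \(\Pp^1\) is an invariant rational function on \(W\), with divisor
	\[
		Z'+\Pp(E\oplus1)-Z\times\infty,
	\]
	where \(E\) is the normal bundle of \(C\) in \(Z\).
	Applying (\ref{prop:divisor}) with \(u=0\), we obtain \(\Phi(Z)=\Phi(Z')+\Phi(\Pp(E\oplus1))\).
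	The last term vanishes by (\ref{lemm:projective_bundle}).
\end{proof}

\begin{para}
	\label{p:principalization}
	Let \(Z\) be a smooth projective variety with a \(G\)-action, and \(B\subset Z\) a reduced \(G\)-invariant divisor.
	There exists a composite \(Z'\to Z\) of blow-ups along smooth \(G\)-invariant centers lying over \(B\), such that the preimage of \(B\) is a union of smooth \(G\)-invariant divisors.

	Indeed, by functorial principalization \cite[Theorem~3.35]{Kollar-res} we may first make the preimage a simple normal crossing divisor.
	We then blow up, for decreasing \(j\ge2\), the strict transform of the locus where at least \(j\) of its components meet.
	After this, two distinct components in the same \(G\)-orbit are disjoint.
\end{para}

\begin{theorem}
	\label{th:rigidity}
	Let \(Z\) be admissible.
	\begin{enumerate}[label=(\roman*), ref=\roman*]
		\item
			\label{th:rigidity:constant}
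			The series \(\Phi(Z)\) lies in \(\Fp[[\bt]]\).
		\item
			\label{th:rigidity:zero}
			Assume that \(\dim Z>0\), that the action is faithful, and that \(G\) permutes transitively the connected components of \(Z\).
			Then \(\Phi(Z)=0\).
	\end{enumerate}
\end{theorem}
\begin{proof}
	We argue by induction on \(\dim Z\).
	If \(\dim Z=0\), then \(\int_Zw(T_Z)\) is the degree of \(Z\), and \eqref{th:rigidity:constant} holds.
	Let \(\dim Z>0\).
	By (\ref{p:Phi_zero}) we may assume that \(G\) permutes transitively the components of \(Z\).
	If the action is not faithful, its kernel contains \(\mu_p\), and \eqref{th:rigidity:constant} is (\ref{lemm:not_faithful}).
	So it will suffice to prove \eqref{th:rigidity:zero}.

	Since \(G\) is abelian, an element acting as the identity on one component of \(Z\) does so on all of them, hence is trivial.
	The ring \(F\) of rational functions on \(Z\) is therefore a \(G\)-Galois algebra over the field \(F^G\).
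	By the normal basis theorem, there exists a nonzero element \(f\in F\) on which \(G\) acts through \(\chi\).
	By transitivity, it is invertible in \(F\).

	The divisor of \(f\) is \(G\)-invariant.
	By (\ref{p:principalization}) and (\ref{lemm:blowup}), we may assume that \(\dv f=\sum_im_iD_i\), where each \(D_i\) is a smooth \(G\)-invariant divisor.
	Multiplication by \(f\) identifies \(\Oc_Z(\dv f)\) equivariantly with \(\Oc_Z\otimes\chi^{\pm1}\), so that (\ref{prop:divisor}) gives
	\[
		\pm\varepsilon(\xi)\cdot\Phi(Z)=\sum_im_i\Phi(D_i)\quad\text{in }\Fp[\xi][[\bt]].
	\]
	The left-hand side is divisible by \(\xi\).
	The right-hand side lies in \(\Fp[[\bt]]\), by the induction hypothesis.
	Hence both are zero.
	As \(\varepsilon(\xi)\) is the product of \(\xi\) and a unit, we conclude that \(\Phi(Z)=0\).
\end{proof}

In view of (\ref{p:Phi_zero}), setting \(\xi=0\) yields:

\begin{corollary}
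	\label{cor:congruence}
	Assume that \(k\) contains a primitive root of unity of order \(p^{c+1}\).
	Let \(Y\) be a smooth, projective, connected \(k\)-variety of positive dimension, whose index is divisible by \(p^c\).
	If \(Y\) has an automorphism of order \(p^{c+1}\), then all Steenrod numbers of \(Y\) are divisible by \(p^{c+1}\).
\end{corollary}

\section{Birational automorphisms}
\label{sect:birat}

In this section \(X\) is a smooth, projective, geometrically connected \(k\)-variety of dimension \(d\), which is \(p\)-tight.
We set \(c=v_p(\ind X)\), and assume that \(k\) contains a primitive root of unity of order \(p^{c+1}\).

\begin{para}
	\label{p:regularization}
	Let \(H\subset\Bir(X)\) be a finite subgroup.
	The closure of the image of the rational map \(X\dashrightarrow\prod_{h\in H}X\) given by \(x\mapsto(hx)_{h\in H}\) carries a regular \(H\)-action, and maps birationally to \(X\).
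	Its functorial resolution \cite[Theorem~3.36]{Kollar-res} is a smooth, projective, geometrically connected variety \(Y\), with a faithful \(H\)-action and a birational morphism to \(X\).
	By (\ref{p:degree_formula}) we have \(\ind Y=\ind X\), and some Steenrod number of \(Y\) has valuation \(c\).
\end{para}

\begin{theorem}
	\label{th:main}
	Every element of \(\Bir(X)\) of \(p\)-power order has order dividing \(p^c\).
\end{theorem}
\begin{proof}
	Otherwise \(\Bir(X)\) contains a cyclic subgroup \(H\) of order \(p^{c+1}\).
	The variety \(Y\) of (\ref{p:regularization}) then contradicts (\ref{cor:congruence}).
\end{proof}

\begin{para}
	\label{p:inputs}
	To pass from the exponent to the order, we use two known results.
	Let \(H\) be a finite \(p\)-group acting faithfully on a smooth, projective, geometrically connected \(k\)-variety \(Y\) of dimension \(d>0\).
	Assume that some Chern number of \(Y\) is not divisible by \(p^{c+1}\), and recall that \(k\) contains a primitive \(p\)-th root of unity.
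	\begin{enumerate}[label=(\roman*), ref=\roman*]
		\item
			\label{p:inputs:KZ}
			If \(H\) is abelian, then a subgroup of \(H\) of index dividing \(p^c\) fixes a point of \(Y(\overline{k})\).
			Indeed the Chern numbers of \(Y\) are degrees of \(H\)-invariant zero-cycles on \(Y_{\overline{k}}\), see \cite[proof of Proposition~8]{KZ}.
		\item
			\label{p:inputs:H}
			In general, the group \(H\) embeds in \(\GL_{p^cd}(k)\), by \cite[Theorem~4]{Haution-ed}.
	\end{enumerate}
\end{para}

\begin{corollary}
	\label{cor:order}
	Let \(H\) be a finite \(p\)-subgroup of \(\Bir(X)\).
	\begin{enumerate}[label=(\roman*), ref=\roman*]
		\item
			\label{cor:order:abelian}
			If \(H\) is abelian, then \(|H|\) divides \(p^{c(d+1)}\).
		\item
			\label{cor:order:general}
			In general, \(|H|\) divides \(p^{cm}\cdot m!\), where \(m=p^cd\).
	\end{enumerate}
\end{corollary}
\begin{proof}
	The exponent of \(H\) divides \(p^c\) by (\ref{th:main}), and (\ref{p:inputs}) applies to the variety \(Y\) of (\ref{p:regularization}).

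	\eqref{cor:order:abelian}:
	Let \(H_0\) be the subgroup provided by (\ref{p:inputs}.\ref{p:inputs:KZ}).
	It acts faithfully on the tangent space at its fixed point, hence embeds in the group of diagonal matrices in \(\GL_d(\overline{k})\).
	Its order therefore divides \(p^{cd}\).

	\eqref{cor:order:general}:
	By (\ref{p:inputs}.\ref{p:inputs:H}) we may view \(H\) as a subgroup of \(\GL_m(\overline{k})\).
	Being a \(p\)-group, it consists of monomial matrices in a suitable basis.
	The diagonal matrices in \(H\) form a subgroup whose order divides \(p^{cm}\), and whose index divides \(m!\).
\end{proof}

\section{Severi--Brauer varieties and quadrics}
\label{sect:applications}

\begin{theorem}
	\label{th:SB}
	Let \(A\) be a central simple \(k\)-algebra of degree \(n=p^a\), with \(a\ge1\).
	\begin{enumerate}[label=(\roman*), ref=\roman*]
		\item
			\label{th:SB:division}
			Assume that \(A\) is a division algebra, and that \(k\) contains a primitive root of unity of order \(pn\).
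			Let \(H\) be a finite \(p\)-subgroup of \(\Bir(\SB(A))\).
			Then the exponent of \(H\) divides \(n\), and \(|H|\) divides \(n^m\cdot m!\), where \(m=n(n-1)\).
			If \(H\) is abelian, then \(|H|\) divides \(n^n\).
		\item
			\label{th:SB:not_division}
			If \(A\) is not a division algebra, then \(\Aut(\SB(A))\) contains \(k^\times\).
	\end{enumerate}
\end{theorem}
\begin{proof}
	\eqref{th:SB:division}:
	By (\ref{ex:SB}), we may apply (\ref{th:main}) and (\ref{cor:order}) with \(p^c=n\) and \(d=n-1\).

	\eqref{th:SB:not_division}:
	The algebra \(A\) contains an idempotent \(e\ne0,1\).
	The map \(\lambda\mapsto\lambda e+(1-e)\) embeds \(k^\times\) in \(A^\times/k^\times=\Aut(\SB(A))\).
	(This argument applies in any degree.)
\end{proof}

\begin{remark}
	\label{rem:composite}
	If the degree of a central division algebra \(A\ne k\) is not a prime power, then \(\Bir(\SB(A))\) contains \(k^\times\).
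	The birational geometry of these varieties is studied by Koll\'ar in \cite{Kollar-SB}; here is a short argument.

	Write \(A=B\otimes B'\), where the degrees \(1<b<b'\) of \(B\) and \(B'\) are coprime.
	For vector spaces \(V,V'\) of dimensions \(b,b'\), sending a tensor to its image in \(V'\) defines a rational map from \(\Pp(V\otimes V')\) to the Grassmannian of \(b\)-dimensional subspaces \(U\subset V'\).
	The closures of its fibers are the linear subspaces \(\Pp(V\otimes U)\).
	By twisting, we obtain a rational map from \(\SB(A)\) to a generalized Severi--Brauer variety of \(B'\), with function field \(F\), say.
	The index of \(B'_F\) divides both \(b\) and \(b'\), so that \(B'_F\) is split.
	The generic fiber is thus birational to the Severi--Brauer variety of an \(F\)-algebra of degree \(b^2\) and index dividing \(b\).
	Its automorphism group contains \(F^\times\), as in (\ref{th:SB}.\ref{th:SB:not_division}).
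\end{remark}

\begin{theorem}
	\label{th:quadrics}
	Assume that \(-1\) is a square in \(k\).
	Let \(Q\) be an anisotropic projective quadric of dimension \(d=2^a-1\), with \(a\ge1\).
	Up to isomorphism, the finite \(2\)-subgroups of \(\Bir(Q)\) are the groups \((\Zz/2)^r\), for \(0\le r\le d+1\).
\end{theorem}
\begin{proof}
	By (\ref{ex:hypersurface}), the results of \S\ref{sect:birat} apply with \(p=2\) and \(c=1\).
	A finite \(2\)-subgroup of \(\Bir(Q)\) has exponent dividing \(2\) by (\ref{th:main}), hence is elementary abelian.
	Its order divides \(2^{d+1}\) by (\ref{cor:order}.\ref{cor:order:abelian}).
	Conversely, the quadric is defined by a diagonal form in \(d+2\) variables, and changing the signs of the variables gives a faithful action of \((\Zz/2)^{d+1}\) on \(Q\).
\end{proof}

Here is a consequence over an algebraically closed field.

\begin{corollary}
	\label{cor:Cremona}
	Let \(n=p^a\) with \(a\ge1\), and let \(\zeta\in\Cc\) be a primitive \(n\)-th root of unity.
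	Let \(\Gamma\simeq(\Zz/n)^2\) be the subgroup of \(\PGL_n(\Cc)\) generated by the cyclic permutation of the coordinates and the diagonal matrix with entries \(1,\zeta,\dotsc,\zeta^{n-1}\).
	Then the centralizer of \(\Gamma\) in the Cremona group \(\Cr_{n-1}(\Cc)\) has no element of order \(pn\), and its finite \(p\)-subgroups have bounded order.
\end{corollary}
\begin{proof}
	Let \(K=\Cc(x,y)\), and identify \(\Gamma\) with the Galois group of \(K(x^{1/n},y^{1/n})\) over \(K\).
	Twisting \(\Pp^{n-1}\) by this extension yields the Severi--Brauer variety \(X\) of a symbol algebra \((x,y)\) of degree \(n\), which is a division algebra.
	By Galois descent, the centralizer of \(\Gamma\) embeds in \(\Bir(X)\).
	So the statement follows from (\ref{th:SB}.\ref{th:SB:division}).
\end{proof}

\section{Sharpness}
\label{sect:sharp}

\begin{remark}
	The bound on the exponent in (\ref{th:SB}.\ref{th:SB:division}), and thus in (\ref{th:main}), cannot be lowered.
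	Assume that the division algebra \(A\) is cyclic.
	By Kummer theory it has a maximal subfield \(k(z)\) with \(z^n\in k\).
	The class of \(z\) in \(A^\times/k^\times\) is then an automorphism of \(\SB(A)\) of order \(n\).
\end{remark}

\begin{remark}
	A root of unity of order \(p^c\) would not suffice in (\ref{th:main}).
	The pointless real conic is \(2\)-tight with \(c=1\), and its automorphism group \(\mathrm{SO}_3(\mathbb{R})\) has elements of every finite order.
\end{remark}

\begin{remark}
	The degree formula shows that a \(p\)-tight variety is incompressible, in the sense that all its rational self-maps are dominant.
	This weaker property does not imply the conclusion of (\ref{th:main}).
	Let \(E\) be a complex elliptic curve, and \(C\) a torsor of order \(p\) under \(E\) over \(\Cc((t))\).
	The curve \(C\) is incompressible, since it has no rational point.
	Yet every torsion point of \(E\) acts on \(C\) by translation.
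\end{remark}

\begin{remark}
	\label{rem:prime_to_p}
	Finally, there is no analogue of (\ref{th:main}) for orders prime to \(p\).
	Assume that \(k\) contains all roots of unity, and let \(Q\) be an anisotropic quadric of dimension \(d=2^a-1\ge3\).
	Let \(f\) be the quotient of two general linear forms, and \(\ell\) an odd integer.
	Choose a smooth projective model \(X_\ell\) of the field \(k(Q)(f^{1/\ell})\) with a morphism to \(Q\).

	The variety \(X_\ell\) is birationally fibered over \(\Pp^1\) in smooth quadrics of dimension \(d-1\), hence is geometrically rationally connected by \cite{GHS}.
	Its index is even, and \(s_d(X_\ell)\equiv\ell\cdot s_d(Q)\equiv2\pmod4\) by (\ref{p:degree_formula}).
	So \(X_\ell\) is \(2\)-tight.
	Its index is exactly \(2\), because the fiber over a general rational point of \(\Pp^1\) is birational to a quadric over \(k\).
	On the other hand \(\Bir(X_\ell)\) contains an element of order \(\ell\), which may be arbitrarily large.
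\end{remark}

\end{document}
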